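\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\D}{\mathbf{D}}

\title{Tight bounds on the number of inputs of a Boolean function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the largest number of relevant variables of a Boolean function of sensitivity $s$ is $\Theta(4^s)$. The upper bound proves a conjecture of Wellens, and the lower bound improves on Wegener's monotone address function. We also prove Wellens' conjecture that Wegener's function is optimal, up to a constant factor, among monotone functions of a given degree or decision tree depth. Finally, we lower the bound for general functions of degree $d$ from $4.394\cdot 2^d$ to $2.24\cdot 2^d$.
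\end{abstract}

\section{Introduction}

How many variables can a Boolean function of low complexity depend on? Write $n(f)$ for the number of relevant variables of $f$. Simon \cite{Simon} proved in 1983 that $n(f)\le s(f)4^{s(f)}$, where $s(f)$ is the sensitivity, and Nisan and Szegedy \cite{NS} proved that $n(f)\le \deg(f)2^{\deg(f)-1}$. Chiarelli, Hatami and Saks \cite{CHS} replaced the second bound by $6.614\cdot2^{\deg(f)}$. Wellens \cite{Wel} extended their method to other measures and obtained
\[
n(f)\le 4.394\cdot 2^{\deg(f)},\qquad n(f)\le \tfrac12\cdot 4^{C(f)},
\]
where $C(f)$ is the certificate complexity. For monotone $f$ he obtained
\[
n(f)\le\min\left\{1.325\cdot 2^{\deg(f)},\ \tfrac12\cdot4^{s(f)},\ \tfrac14\cdot 2^{\DT(f)}+2\right\},
\]
where $\DT(f)$ is the decision tree depth. He conjectured that $n(f)=O(4^{s(f)})$ for all $f$, and that Wegener's monotone address function \cite{Weg} is asymptotically optimal among monotone functions. To our knowledge, Simon's bound and the constant $4.394$ have remained the best available (see \cite{PV,Val}).

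In this paper we prove both conjectures and improve each of Wellens' bounds (the monotone ones for large degree or depth).

\begin{theorem}\label{main}
For any Boolean function $f$,
\begin{align}
n(f)&\le 6\cdot 4^{s(f)},\label{main_s}\\
n(f)&\le 2.24\cdot 2^{\deg(f)},\label{main_d}\\
n(f)&< \binom{2C(f)}{C(f)}.\label{main_c}
\end{align}
If $f$ is monotone and nonconstant, then also
\begin{equation}\label{main_m}
n(f)<\binom{2s(f)}{s(f)}\qquad\text{and}\qquad
n(f)\le 150\cdot\frac{2^{\deg(f)}}{\sqrt{\deg(f)}}\le 150\cdot\frac{2^{\DT(f)}}{\sqrt{\DT(f)}}.
\end{equation}
\end{theorem}

Wegener's function matches (\ref{main_c}) and (\ref{main_m}) up to constant factors. It has only $\Theta(4^s/\sqrt s)$ variables at sensitivity $s$, and no example of larger order appears to have been known. Our second result shows that (\ref{main_s}) is nevertheless tight.

\begin{theorem}\label{lower}
For every $s\ge3$ there is a Boolean function $f$ with $s(f)=s$ and $n(f)\ge 4^s/32$.
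\end{theorem}

Thus the least sensitivity of a function with $n$ relevant variables is $\frac12\log_2 n+O(1)$. The order of the largest possible $n(f)$ is now known for all four measures:
\[
\begin{array}{c|cccc}
 & s(f)=k & C(f)=k & \deg(f)=k & \DT(f)=k\\ \hline
\text{all functions} & 4^k & 4^k/\sqrt k & 2^k & 2^k\\
\text{monotone functions} & 4^k/\sqrt k & 4^k/\sqrt k & 2^k/\sqrt k & 2^k/\sqrt k
\end{array}
\]
The two entries $2^k$ were known before. We do not determine the best constant in (\ref{main_d}), where the best lower bound remains $3/2$ \cite{CHS}.

The bound (\ref{main_c}) is a short deduction from Tuza's set-pair method \cite{Tuza}, and we include it to complete the table. Finer results on ground sets of set-pair systems appear in \cite{NP} and in recent work of Iarovikova, Kupavskii, Liu, Lobatskii and Shubin \cite{IKLLS}, and these may give a better constant.

\medskip
\noindent\textbf{Organization:} Section \ref{sec_prelim} collects definitions and standard facts. Section \ref{sec_upper} proves Theorem \ref{main}, one measure at a time. Section \ref{sec_lower} proves Theorem \ref{lower}, and Section \ref{sec_open} lists what remains open.

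\section{Preliminaries}\label{sec_prelim}

Let $f:\{0,1\}^n\to\{0,1\}$, and let $x^i$ denote $x$ with bit $i$ flipped. If $f(x)\ne f(x^i)$, we say that $i$ is \emph{sensitive} at $x$ and call $\{x,x^i\}$ a \emph{sensitive $i$-edge}. A variable is \emph{relevant} if it is sensitive somewhere. The restriction of $f$ by a partial assignment $\alpha$ is written $f_\alpha$.

\subsection{Complexity measures}

The number of variables sensitive at $x$ is $s_x(f)$, and $s(f)=\max_x s_x(f)$. A \emph{certificate} for $x$ is a set of variables whose values in $x$ force the value of $f$. We let $C^b(f)$ be the least $k$ such that every $x\in f^{-1}(b)$ has a certificate of size at most $k$, and put $C(f)=\max\{C^0(f),C^1(f)\}$. The degree $\deg(f)$ is that of the real multilinear polynomial representing $f$. For relevant $i$, $\deg_i(f)$ is the largest degree of a monomial containing $x_i$. We have $\deg(f)\le\DT(f)$, and $s(f)=C(f)$ for monotone $f$ (see \cite{BdW}).

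Wegener's function has an address $x\in\{0,1\}^m$ and a further variable $y_x$ for each address of weight $\lfloor m/2\rfloor$. It outputs $0$ below this weight, $1$ above it, and $y_x$ at it. It is monotone and has more than $\binom{m}{\lfloor m/2\rfloor}$ relevant variables. Its depth is at most $m+1$, and for even $m$ its certificate complexity is $m/2+1$.

\subsection{Fourier influence}

Put $\Inf_i[f]=\Pr_x[f(x)\ne f(x^i)]$ and $\I[f]=\sum_i\Inf_i[f]$. Viewing $f$ as a map $\{\pm1\}^n\to\{\pm1\}$, let
\[
\partial_if=\tfrac12(f_{i=1}-f_{i=-1})=\sum_{S\ni i}\hat f(S)x^{S\setminus\{i\}}.
\]
This function has values in $\{0,\pm1\}$ and degree $\deg_i(f)-1$, and $\Inf_i[f]=\E(\partial_if)^2$. Hence $\I[f]=\sum_S|S|\hat f(S)^2\le\deg(f)$.

\begin{fact}\label{facts}\leavevmode
\begin{enumerate}
\item[(a)] \cite{NS} A nonzero multilinear polynomial of degree at most $k$ is nonzero on at least a $2^{-k}$ fraction of the cube. So $\Inf_i[f]\ge 2^{1-\deg_i(f)}$ for relevant $i$, and $n(f)\le 2^{\deg(f)-1}\I[f]$.
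\item[(b)] A monomial of maximum degree keeps its coefficient when variables outside it are fixed.
\item[(c)] \cite{Harper} If $\Pr[f=1]=\mu$, then $\I[f]\ge2\mu\log_2(1/\mu)$.
\item[(d)] \cite{KT} A nonzero polynomial of degree at most $k$ over $\mathbb F_2$ has density either $2^{-k}$ or at least $\frac32\cdot2^{-k}$. Applied to $f(x)\oplus f(x^i)$, this shows that a nonzero influence of a degree $d$ function is either $2^{1-d}$ or at least $3\cdot2^{-d}$.
\end{enumerate}
\end{fact}

\section{Improved bounds on the number of variables}\label{sec_upper}

\subsection{Overview}

For degree and sensitivity we follow \cite{CHS,Wel} in giving each variable a weight whose expectation cannot decrease under random restrictions. For degree, the new step is to restrict the variables that share a monomial with a variable of least influence. For sensitivity, we use a weight that increases strictly unless the sensitive edges are very rigidly arranged. In a minimal counterexample these increases are small, and a constant fraction of the sensitive edges then form a forest. For monotone functions, we cover the variables greedily by monomials and count along a random chain, as in Lubell's proof of Sperner's theorem.

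\subsection{Degree}

In this subsection we use $\pm1$ notation. Let $R_d$ be the maximum of $n(f)$ over functions of degree at most $d$, and let $\D(f)=\sum_i2^{-\deg_i(f)}$, summed over relevant $i$. Fact \ref{facts}(a) gives $\D(f)\le\I[f]/2$ and $R_1=1$. We use two results of \cite{CHS}:
\begin{align}
&\D(f)\le\sum_{\text{relevant }j\in H}2^{-\deg_j(f)}+\E_{\alpha\sim\{\pm1\}^H}\D(f_\alpha)\quad\text{for every }H\subseteq[n],\label{restrict}\\
&\max_{\deg(f)\le d}\D(f)=2^{-d}R_d.\label{CW}
\end{align}
For (\ref{restrict}), note that fixing one variable cannot raise $\deg_i$, and that if one value makes $i$ irrelevant then the other lowers $\deg_i$. For (\ref{CW}), suppose that a maximizer $f(x,y)$ has a nonempty set $y$ of relevant variables lying in no monomial of degree $d$. Let a new bit select between $f(x,y)$ and $f(x,y')$, where $y'$ is a fresh copy of $y$. This keeps the degree at most $d$ and increases $\D$, which is impossible.

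\begin{lem}\label{recursion}
Let $d\ge2$ and $R_{d-1}\le u$. Let $f$ have degree at most $d$ and $n(f)=R_d$, and let $\mu$ be its least nonzero influence. Then $\mu\le d/R_d$ and
\begin{equation}\label{rec}
R_d\le 2u+\mu\left(2^{d-1}(2d-1)-2u\right).
\end{equation}
\end{lem}

\begin{proof}
The first claim follows from $\I[f]\le d$. By (\ref{CW}), every relevant variable has $\deg_j(f)=d$. Choose $i$ with $\Inf_i[f]=\mu$, and let $H$ be the set of variables on which $\partial_if$ depends.

For $j\in H$, the function $\partial_j\partial_if$ is nonzero, has degree at most $d-2$, and takes values in $\frac12\mathbb Z$. So $\E(\partial_j\partial_if)^2\ge\frac14\cdot2^{2-d}=2^{-d}$, and
\begin{equation}\label{nbrs}
2^{-d}|H|\le\sum_{j\in H}\E(\partial_j\partial_if)^2=\sum_{S\ni i}(|S|-1)\hat f(S)^2\le(d-1)\mu.
\end{equation}

For a $\mu$ fraction of the $\alpha\in\{\pm1\}^H$ we have $\partial_if(\alpha)=\pm1$. For these, $f_\alpha=\pm x_i$ and $\D(f_\alpha)=1/2$. Since $d\ge2$, Fact \ref{facts}(b) now shows that every monomial of degree $d$ meets $H$. Thus every $f_\alpha$ has degree less than $d$, and $\D(f_\alpha)\le2^{1-d}u$ by (\ref{CW}). Inequality (\ref{restrict}) gives
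\[
2^{-d}R_d\le(d-1)\mu+\tfrac12\mu+(1-\mu)2^{1-d}u,
\]
which is (\ref{rec}).
\end{proof}

\begin{lem}\label{small}
$R_2\le4$, $R_3\le10$, $R_4\le24$, $R_5\le54$, $R_6\le120$ and $R_7\le256$.
\end{lem}

\begin{proof}
We take $d=2,\dots,7$ in turn, with $u$ the bound for $R_{d-1}$, and suppose that $R_d$ exceeds the claimed value. Then $\mu\le d/R_d$ gives the fourth row below. For $d=3,4,5$ we have also applied Fact \ref{facts}(d).
\[
\begin{array}{l|cccccc}
d&2&3&4&5&6&7\\ \hline
\text{supposing }R_d\ge&5&11&25&55&121&257\\
2^{d-1}(2d-1)-2u&4&12&36&96&244&592\\
\mu\le&2/5&1/4&1/8&1/16&6/121&7/257\\
\text{by (\ref{rec}), }R_d\le&3.6&11&24.5&54&120.1&256.2
\end{array}
\]
Each column is a contradiction except $d=3$. That case is known from classification results (see \cite{KV}), but here is a direct argument.

If $R_3=11$, then $\mu=1/4$ and equality holds throughout the proof of Lemma \ref{recursion}. So $|H|=4$, and $\D(f_\alpha)=1$ whenever $\partial_if(\alpha)=0$. Such an $f_\alpha$ has total influence $2$, so all its Fourier weight is on level $2$. Therefore
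\[
1-(\partial_if(\alpha))^2=\sum_{|S|=2}\widehat{f_\alpha}(S)^2\qquad\text{for all }\alpha.
\]
Each coefficient on the right is affine in $\alpha$, so the $0/1$ function $g=(\partial_if)^2$ has degree at most $2$. Equality in (\ref{nbrs}) means that for each $j\in H$ we have $|\partial_j\partial_if|=1/2$ on half of the cube, and $j$ is sensitive for $g$ at those points. Hence $\I[g]\ge2$, which forces $g$ to be balanced. But $\E g=1/4$.
\end{proof}

\begin{proof}[Proof of (\ref{main_d})]
Lemma \ref{small} gives $R_d\le2\cdot2^d$ for $d\le7$. Put $v_7=2$ and $v_d=v_{d-1}+d(d-\frac52)2^{-d-1}$ for $d\ge8$. We show by induction that $R_d\le v_d2^d$. We may assume that $R_d>2^{d+1}$, so that $\mu<d2^{-d-1}$. Then (\ref{rec}) gives
\[
2^{-d}R_d\le v_{d-1}+\mu\left(d-\tfrac12-v_{d-1}\right)\le v_{d-1}+\mu\left(d-\tfrac52\right)\le v_d.
\]
Since $\sum_{d\ge8}d^22^{-d}=83/128$ and $\sum_{d\ge8}d2^{-d}=9/128$, we have $v_d<2+121/512<2.24$.
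\end{proof}

\subsection{Certificate complexity}

Bollob\'as' theorem \cite{Bol} says that if $|A_t|\le a$ and $|B_t|\le b$ for $t=1,\dots,m$, and $A_t\cap B_{t'}=\emptyset$ exactly when $t=t'$, then $m\le\binom{a+b}{a}$. The next lemma is a form of Tuza's bound \cite{Tuza}, and the proof follows his method.

\begin{lem}\label{tuza}
Let $\mathcal B$ be a family of sets of size at most $b$. Suppose that for each $B\in\mathcal B$ there is a set $A_B$ of size at most $a$ that misses $B$ and meets every other member. Then $|\bigcup\mathcal B|<\binom{a+b+1}{a+1}$.
\end{lem}

\begin{proof}
We induct on $b$, the case $b=0$ being trivial. Pass to a minimal subfamily with the same union, so that each member $B$ has a point $p_B$ lying in no other member. By Bollob\'as' theorem there are at most $\binom{a+b}{a}$ members. Let $\mathcal B'$ consist of the inclusion-maximal sets among the $B'=B\setminus\{p_B\}$, each taken once.

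Fix $B'\in\mathcal B'$. For each other $C'\in\mathcal B'$ with $p_C\in A_B$, replace $p_C$ in $A_B$ by a point of $C'\setminus B'$. The resulting set misses $B'$ and meets every other member of $\mathcal B'$. So the induction hypothesis applies to $\mathcal B'$, and $|\bigcup\mathcal B|<\binom{a+b}{a}+\binom{a+b}{a+1}=\binom{a+b+1}{a+1}$.
\end{proof}

\begin{theorem}\label{cert}
If $f$ is nonconstant, $a=C^1(f)$ and $b=C^0(f)$, then $n(f)<\binom{a+b}{a}$.
\end{theorem}

\begin{proof}
We work with subsets of $[n]\times\{0,1\}$. For each relevant $i$, choose $x$ with $f(x)=1$ and $f(x^i)=0$, and smallest certificates $S$ for $x$ and $T$ for $x^i$. Put
\[
A_i=\{(j,x_j):j\in S\},\qquad B_i=\{(j,1-(x^i)_j):j\in T\},\qquad \ell_i=(i,x_i).
\]
Certificates for opposite values must disagree somewhere, so every $A_i$ meets every $B_{i'}$. Also $A_i\cap B_i=\{\ell_i\}$.

Let $\mathcal B$ be a minimal subfamily of the $B_i$ such that every set $A_i\setminus\{\ell_i\}$ misses some member. By minimality, each member is the only one missed by some $A_i\setminus\{\ell_i\}$. Thus Lemma \ref{tuza} applies with parameters $a-1$ and $b$. Finally, $\ell_i$ lies in any member missed by $A_i\setminus\{\ell_i\}$, so $n(f)\le|\bigcup\mathcal B|$.
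\end{proof}

This proves (\ref{main_c}), and with it the first inequality of (\ref{main_m}).

\subsection{Sensitivity}

For relevant $i$, let $\{X,X^i\}$ be a uniformly random sensitive $i$-edge, and write $\Pr_i$ and $\E_i$ for this distribution. Define
\[
a_i(f)=\E_i\left[s_X(f)+s_{X^i}(f)\right],\qquad w_i(f)=2^{-a_i(f)},\qquad \Phi(f)=\sum_iw_i(f),
\]
with $w_i(f)=0$ for irrelevant $i$. The potential $\mathbf S(f)$ of \cite{Wel} is defined in the same way with a maximum in place of the average, so $\mathbf S(f)\le\Phi(f)$. Since $a_i(f)\le2s(f)$, the following theorem implies (\ref{main_s}). It also gives the stronger form $\mathbf S(f)=O(1)$ of Wellens' conjecture.

\begin{theorem}\label{phi}
For any Boolean function $f$, $\Phi(f)\le6$.
\end{theorem}

We will use the fact that \emph{every square of the cube contains an even number of sensitive edges}. For relevant $i$ and $j\ne i$, let $t_{ij}$ be the expected number of points among $X,X^i$ at which $j$ is sensitive. Let $\theta_{ij}=\min_b\Pr_i[X_j=b]$, and put
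\[
\gamma_{ij}=t_{ij}+h(\theta_{ij})-1,
\]
where $h$ is the binary entropy function. The first lemma adapts the entropy proof of the edge-isoperimetric inequality.

\begin{lem}\label{gain}
$\frac12\left(w_i(f_{j=0})+w_i(f_{j=1})\right)\ge2^{\gamma_{ij}}w_i(f)$.
\end{lem}

\begin{proof}
Let $\pi_b=\Pr_i[X_j=b]$. Sums below run over the $b$ with $\pi_b>0$. Given $X_j=b$, the edge is a uniform sensitive $i$-edge of $f_{j=b}$. So $a_i(f)=t_{ij}+\sum_b\pi_ba_i(f_{j=b})$. By the weighted AM--GM inequality,
\[
\sum_b2^{-a_i(f_{j=b})}=\sum_b\pi_b\cdot\frac{2^{-a_i(f_{j=b})}}{\pi_b}\ge2^{h(\theta_{ij})-\sum_b\pi_ba_i(f_{j=b})}=2^{\gamma_{ij}+1}w_i(f).\qedhere
\]
\end{proof}

Call a direction $j\ne i$ \emph{bad} for the sensitive edge $\{x,x^i\}$ if $j$ is sensitive at $x$ or at $x^i$, and $\Pr_i[X_j=x_j]\le6/7$. Let $r_{ij}$ be the fraction of sensitive $i$-edges for which $j$ is bad.

\begin{lem}\label{bad}
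$\gamma_{ij}\ge\frac25r_{ij}$. In particular, $\gamma_{ij}\ge0$.
\end{lem}

\begin{proof}
We drop the subscripts. Coordinate $j$ splits the sensitive $i$-edges into a majority part of measure $1-\theta$ and a minority part of measure $\theta$. If $j$ is sensitive at neither end of a majority edge, then flipping $j$ takes that edge to a minority edge. So the majority edges with $j$ sensitive at some end have measure at least $1-2\theta$.

If $\theta<1/7$, then $j$ is bad only for minority edges. Hence $t\ge1-2\theta+r$, and $\gamma\ge r+h(\theta)-2\theta\ge r$.

If $\theta\ge1/7$, we use that $1-h(\theta)\le\frac35(1-2\theta)$ on $[\frac17,\frac12]$. This holds by convexity, since $h(1/7)=0.591\ldots>4/7$. As $t\ge1-2\theta$ and $t\ge r$, we get $\gamma\ge\frac25t\ge\frac25r$.
\end{proof}

Let $e_i=2^{n-1}\Inf_i[f]$ be the number of sensitive $i$-edges. Applying Lemma \ref{gain} to each $j\ne i$ in turn leaves a function of $x_i$ alone, whose weight is $1/4$ if it is nonconstant and $0$ otherwise. Thus $w_i(f)\le\Inf_i[f]/4$, that is,
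\begin{equation}\label{edges}
e_i\ge2^{n+1}w_i(f).
\end{equation}

\begin{lem}\label{path}
In any path of three sensitive edges, the direction of one of the edges is bad for an adjacent edge of the path.
\end{lem}

\begin{proof}
Suppose not, and write the path as $x^j,\ x,\ x^i,\ (x^i)^l$. Then:
\begin{enumerate}
\item[(i)] fewer than $e_i/7$ sensitive $i$-edges disagree with $x$ in coordinate $j$, and likewise in coordinate $l$;
\item[(ii)] fewer than $e_j/7$ sensitive $j$-edges have $i$th coordinate $1-x_i$;
\item[(iii)] fewer than $e_l/7$ sensitive $l$-edges have $i$th coordinate $x_i$.
\end{enumerate}
By (ii) and (iii), $j\ne l$. By (ii), more than $\frac57e_j$ squares in directions $i,j$ contain exactly one sensitive $j$-edge. Each of these contains a sensitive $i$-edge, so $e_j<\frac75e_i$. Similarly $e_l<\frac75e_i$.

Partition $\{0,1\}^n$ into $3$-cubes in directions $i,j,l$. Each contains just one $i$-edge that agrees with $x$ in both $j$ and $l$. By (i), more than $\frac57e_i$ sensitive $i$-edges are of this kind and fewer than $\frac27e_i$ are not. So more than $\frac37e_i$ of the $3$-cubes contain exactly one sensitive $i$-edge. On each such cube, $f$ takes the value $1$ an odd number of times.

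Such a cube has a perfect matching formed by its two $j$-edges with $i$th coordinate $1-x_i$ and its two $l$-edges with $i$th coordinate $x_i$. By parity, one of these four edges is sensitive. Now (ii) and (iii) give
\[
\tfrac37e_i<\tfrac17(e_j+e_l)<\tfrac25e_i,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{phi}]
Let $f$ be a counterexample with $n$ minimal, so that every variable is relevant. Write $w_i=w_i(f)$ and $\Phi=\Phi(f)$. For each $j$, both restrictions of $x_j$ have potential at most $6$. By Lemma \ref{gain}, $\sum_{i\ne j}2^{\gamma_{ij}}w_i\le6<\Phi$, and so
\[
\ln2\cdot\sum_{i\ne j}\gamma_{ij}w_i\le\sum_{i\ne j}(2^{\gamma_{ij}}-1)w_i<w_j.
\]
Let $m_i=\sum_{j\ne i}r_{ij}$ be the mean number of bad directions of a sensitive $i$-edge. Summing over $j$ and using Lemma \ref{bad}, we get
\begin{equation}\label{fewbad}
\sum_iw_im_i<\frac{5}{2\ln2}\,\Phi<3.7\,\Phi.
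\end{equation}

Choose $J\subseteq[n]$ by including each direction independently with probability $1/5$. Keep a sensitive edge if its own direction is in $J$ and none of its bad directions is. By Lemma \ref{path}, the kept edges contain no path of three edges. The cube has no triangles, so they form a forest and there are fewer than $2^n$ of them.

An edge with $\beta$ bad directions is kept with probability $\frac15(\frac45)^\beta$. Taking expectations, and using Jensen's inequality twice together with (\ref{edges}) and (\ref{fewbad}), we obtain
\[
2^n>\sum_i\frac{e_i}{5}\left(\frac45\right)^{m_i}\ge\frac{2^{n+1}}5\sum_iw_i\left(\frac45\right)^{m_i}\ge\frac{2^{n+1}}5\left(\frac45\right)^{3.7}\Phi.
\]
Since $(4/5)^{3.7}>0.43$, this gives $\Phi<5.9$, a contradiction.
\end{proof}

\subsection{Monotone functions and decision tree depth}

It remains to prove the degree bound in (\ref{main_m}). The bound for decision trees follows from it, because $2^d/\sqrt d$ increases for $d\ge1$.

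\begin{lem}\label{chain}
Let $1\le r\le d$. Let $g$ be a $0/1$ function that is a difference of two monotone Boolean functions, with $\deg(g)\le d-1$ and $\Pr[g=1]\ge2^{r-d}$. Then a uniformly random maximal chain of the cube meets $g^{-1}(1)$ with probability $\pi\ge\sqrt{d/r}\cdot2^{r/2-d}$.
\end{lem}

\begin{proof}
If $r=d$, then $\pi=1$. Otherwise put $k=d-r\ge1$. Since $rk\ge d-1\ge d/2$, it suffices to show that
\[
\pi\ge\sqrt{2k}\cdot2^{r/2-d}=\sqrt k\,2^{-k}\cdot2^{(1-r)/2}.
\]
The right side is at most $1/2$. Let $\mu=\Pr[g=1]$. The point of the chain at a binomially distributed level is uniform, so $\pi\ge\mu$. We may therefore assume $2^{-k}\le\mu\le1/2$. By Fact \ref{facts}(c) and the concavity of $\mu\log_2(1/\mu)$, we have $\I[g]\ge k2^{1-k}$.

The chain induces a uniform maximal chain on the $N$ relevant variables of $g$. An edge of that cube between levels $\ell$ and $\ell+1$ lies on the chain with probability
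\[
\frac1{N\binom{N-1}{\ell}}\ge\frac1{2^{N-1}\sqrt N},
\]
by the standard estimate $\binom m\ell\le2^m/\sqrt{m+1}$. There are $2^{N-1}\I[g]$ sensitive edges, so $g$ changes value at least $\I[g]/\sqrt N$ times in expectation. On the other hand, $g$ changes value at most twice along a chain, and never if the chain misses $g^{-1}(1)$. Fact \ref{facts}(a) gives $N\le2^{d-2}\I[g]$, and so
\[
\pi\ge\frac{\I[g]}{2\sqrt N}\ge\sqrt{2^{-d}\,\I[g]}\ge\sqrt{2k}\cdot2^{r/2-d}.\qedhere
\]
\end{proof}

\begin{theorem}
If $f$ is monotone of degree $d\ge1$, then $n(f)\le150\cdot2^d/\sqrt d$.
\end{theorem}

\begin{proof}
We construct sets $U_d\supseteq\dots\supseteq U_0$ such that each monomial of $f$ has at most $r$ variables in $U_r$. Let $U_d$ be the set of relevant variables. Given $U_r$, let $\mathcal P_r$ be a maximal family of disjoint $r$-element sets of the form $M\cap U_r$, with $M$ a monomial of $f$. Put $U_{r-1}=U_r\setminus\bigcup\mathcal P_r$. Maximality gives the required property of $U_{r-1}$. In particular $U_0=\emptyset$, so $n(f)=\sum_rr|\mathcal P_r|$.

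Fix $r$, put $U=U_r$, and write the input as $(x,y)$ with $y\in\{0,1\}^U$. Each function $f(x,\cdot)$ has degree at most $r$. For $P\in\mathcal P_r$, define
\[
g_P(x)=f(x,\mathbf 1_U)-f(x,\mathbf 1_{U\setminus P}).
\]
This is a $0/1$ function. Only monomials meeting $P$ contribute to it, so its degree is at most $d-1$.

The coefficient of $\prod_{i\in P}y_i$ in $f(x,\cdot)$ is a nonzero polynomial in $x$ of degree at most $d-r$. It is therefore nonzero with probability at least $2^{r-d}$. When it is nonzero, Fact \ref{facts}(b) shows that $f(x,\cdot)$ is nonconstant on the subcube between $\mathbf 1_{U\setminus P}$ and $\mathbf 1_U$. By monotonicity, $g_P(x)=1$. Hence Lemma \ref{chain} applies to $g_P$.

We claim that any chain of points $x$ meets at most $r$ of the sets $g_P^{-1}(1)$. Suppose it meets one, and let $x^*$ be its first point with $f(x^*,\mathbf 1_U)=1$. Choose a minimal $A\subseteq U$ with $f(x^*,\mathbf 1_A)=1$. Setting $U\setminus A$ to $0$ turns $f(x^*,\cdot)$ into the AND of $A$, so $|A|\le r$. If $g_P(x)=1$ at a point $x$ of the chain, then $x\ge x^*$ and $f(x,\mathbf 1_{U\setminus P})=0$. Thus $P$ meets $A$. The sets $P$ are disjoint, and the claim follows.

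Averaging over a random chain gives $|\mathcal P_r|\cdot\sqrt{d/r}\cdot2^{r/2-d}\le r$. Therefore
\[
n(f)\le\frac{2^d}{\sqrt d}\sum_{r\ge1}r^{5/2}2^{-r/2}.
\]
Since $\sum r^22^{-r/2}<49$ and $\sum r^32^{-r/2}<416$, the last sum is less than $150$ by Cauchy--Schwarz.
\end{proof}

\section{A matching lower bound for sensitivity}\label{sec_lower}

Wegener's function reads an extra variable on only a $\Theta(1/\sqrt m)$ fraction of its addresses. We replace its majority rule by a rule on four parities, which raises this fraction to $1/8$ at no cost in sensitivity.

Index $z\in\{0,1\}^4$ cyclically, and call $k$ a \emph{descent} of $z$ if $z_k=1$ and $z_{k+1}=0$. A nonconstant $z$ has either one descent or two opposite ones. So we may define $g(z)$ to be the parity of any of its descents.

\begin{proof}[Proof of Theorem \ref{lower}]
Split $2s-2$ address bits $x$ into blocks $B_1,\dots,B_4$ with
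\[
|B_1|=|B_2|=\left\lceil\tfrac{s-1}2\right\rceil,\qquad|B_3|=|B_4|=\left\lfloor\tfrac{s-1}2\right\rfloor.
\]
Let $z_k(x)$ be the parity of $x$ on $B_k$. Introduce a variable $y_x$ for each $x$ such that $z(x)$ is constant, and put
\[
f(x,y)=\begin{cases}y_x&\text{if }z(x)\in\{0000,1111\},\\ g(z(x))&\text{otherwise.}\end{cases}
\]
All blocks are nonempty, so there are $2^{2s-2}/8=4^s/32$ variables $y_x$. Each of them is relevant.

Suppose $z(x)$ has a descent at $k$. Flipping a bit outside $B_k\cup B_{k+1}$ preserves this descent and hence the value of $f$. So the sensitivity at $(x,y)$ is at most $|B_k|+|B_{k+1}|\le s$.

Suppose instead that $z(x)$ is constant. Flipping a bit of $B_k$ creates a descent at $k$ if $z(x)=0000$, and at $k-1$ if $z(x)=1111$. In both cases the bits of $B_1\cup B_3$ lead to one value of $f$ and the bits of $B_2\cup B_4$ lead to the other. Each union has $s-1$ bits. So exactly $s-1$ address bits are sensitive, together with $y_x$, and $s(f)=s$.
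\end{proof}

\section{Open problems and future directions}\label{sec_open}

\noindent\textbf{The constant for degree:} The functions of \cite{CHS} give $R_d\ge3\cdot2^{d-1}-2$, with equality for $d\le3$. Does equality hold for every $d$? Lemma \ref{recursion} cannot prove this. It restricts about $2d$ variables per degree even when $\mu$ is as small as possible, whereas two suffice for those functions.

\medskip
\noindent\textbf{The constant for sensitivity:} For $s\ge3$, the maximum of $n(f)/4^s$ over functions of sensitivity $s$ lies between $1/32$ and $6$. We do not expect either value to be sharp.

\medskip
\noindent\textbf{Block sensitivity:} This measure lies between $s(f)$ and $C(f)$, whose answers differ in order. At block sensitivity $k$, the largest $n(f)$ is $\Omega(4^k/\sqrt k)$ and $O(4^k)$. What is its true order?

\end{document}
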